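\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\cU{\mathcal{U}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
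\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Imm}{Imm}

\title[Branching rules at singular parameters]
{Branching rules for quantum symmetric pairs of type AIII at singular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB\subset\cU_q(\gl(m+n))$ be a right coideal subalgebra quantising $\gl(m)\oplus\gl(n)$, with $q$ not a root of unity. The branching rule for this pair is known to be the classical one outside an infinite set of singular values of the parameter of $\cB$. We determine it at every singular value.

Each finite-dimensional irreducible representation $V_\la$ is decomposed into indecomposable $\cB$-modules labelled by cup diagrams. We find their dimensions, socles, heads and composition factors, and we identify their multiplicities with Schur coefficients of Temperley--Lieb immanants. We also give explicit inequalities on $\la$ and the parameter which are necessary and sufficient for complete reducibility.
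\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum analogues of the symmetric pair $(\gl(m+n),\gl(m)\oplus\gl(n))$ arose in the work of Koornwinder, Dijkhuizen, Noumi and Sugitani \cite{Koo93,DN98,NDS97} on spherical functions. In the general theory of Letzter \cite{Let99} and Kolb \cite{Kol14} they are the pairs $(\cU,\cB)$ of types AIII and AIV. The right coideal subalgebra $\cB$ has one essential parameter, which we write as the ratio $u_1/u_2$ of the eigenvalues of a reflection matrix. We call the parameter \emph{singular} if $u_1/u_2\in q^{2\Z}$, and \emph{regular} otherwise.

Aldenhoven, Koelink and Rom\'an \cite{AKR} found the branching rule for $(m,n)=(1,2)$. For the highest weight $l_1\varpi_1+l_2\varpi_2$ they obtain a multiplicity free sum of irreducible $\cB$-modules, provided that their parameters satisfy $c_2/c_1\notin-q^{2l_1+2l_2+1-\N}$. They show by an example that some hypothesis is needed. Results in higher rank are due to Oblomkov and Stokman \cite{OS}, Watanabe \cite{Wat20}, Mudrov \cite{Mud}, Stroppel and Wang \cite{SW26} and Wang \cite{Wan26}. Kolb and Meereboer \cite{KM26} compare quantum and classical branching for general pairs, for parameters which guarantee complete reducibility. The closest result to ours is that of Hoshino and Watanabe \cite{HW26}. For all $m$ and $n$ they classify the irreducible integrable $\cB$-modules, prove that the category of finite-dimensional integrable modules is semisimple exactly for regular parameters, and show that the branching rule is then the classical one.

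In this paper we treat the singular parameters, for all $m$, $n$ and all highest weights $\la$. Theorem \ref{thm:branching} gives the indecomposable summands of $V_\la|_\cB$, their multiplicities, and their socles, heads and composition factors. An individual $V_\la$ may well be completely reducible at a singular parameter, and Theorem \ref{thm:criterion} says in closed form when this happens. In the setting of \cite{AKR} the hypothesis on $c_1,c_2$ disappears. The restriction is always a multiplicity free sum of indecomposable modules, each irreducible or uniserial of length three, and complete reducibility fails for an explicit set of at most $2(l_1+l_2)$ values of $c_2/c_1$.

Several of our tools are known. Schur duality of type B for these pairs is developed in \cite{BWW,ShW,HW26}. The use of translation functors carrying an affine Hecke algebra action follows Chuang and Rouquier \cite{CR}. The cup diagrams are those of maximal parabolic category $\cO$, as in Brundan and Stroppel \cite{BS}, and our summands are analogues of its tilting modules, although no result on category $\cO$ is used. The immanants are due to Rhoades and Skandera \cite{RS}.

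Section \ref{sec:U} fixes the notation for $\cU_q(\gl(N))$. In Section \ref{sec:B} we introduce $\cB$ and deform its parameter, in order to attach a character of $\GL(m)\times\GL(n)$ to each direct summand of a restriction. Section \ref{sec:branching} contains the main theorems. There we first construct the injective modules, and then find all summands inside them. The combinatorial proof of the criterion for complete reducibility is given in Appendix \ref{app}.

\section{The quantised universal enveloping algebra $\cU_q(\gl(N))$}\label{sec:U}

Throughout, $q\in\C^\times$ is not a root of unity, $1\le m\le n$, $N=m+n$, and $i'=N+1-i$ for $1\le i\le N$. The algebra $\cU=\cU_q(\gl(N))$ is generated by $E_i,F_i$, $1\le i<N$, and commuting invertible elements $D_j$, $1\le j\le N$. With $K_i=D_iD_{i+1}^{-1}$, the relations are
\[
D_jE_i=q^{\delta_{j,i}-\delta_{j,i+1}}E_iD_j,\qquad
D_jF_i=q^{\delta_{j,i+1}-\delta_{j,i}}F_iD_j,\qquad
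[E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}},
\]
together with the quantum Serre relations. The comultiplication is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta(D_j)=D_j\otimes D_j.
\]

\subsection{The finite-dimensional representations}
The facts in this subsection are standard, see \cite{Jan,KS97}. For a weakly decreasing $\la\in\Z^N$ let $V_\la$ be the irreducible module of highest weight $\la$, with highest weight vector $v_\la$. Its dual has highest weight $\la^*=(-\la_N,\ldots,-\la_1)$. By a \emph{$\cU$-module} we mean a finite direct sum of modules $V_\la$. These modules separate the elements of $\cU$, and their tensor products decompose as for $\GL(N)$.

The vector representation $V$ has basis $v_1,\ldots,v_N$, and $E_i$, $F_i$ act on it by the matrix units $e_{i,i+1}$, $e_{i+1,i}$. We put $\Lambda^r=V_{(1^r,0^{N-r})}$ and $\det=\Lambda^N$. We use the braiding $\check R$ for which $T=\check R_{V,V}$ satisfies
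\begin{equation}\label{eq:T}
(T-q)(T+q^{-1})=0,\qquad T(v_i\otimes v_i)=q\,v_i\otimes v_i,\qquad
T(v_i\otimes v_j)=v_j\otimes v_i\quad(i>j).
\end{equation}
There are $r_{lj},\tilde r_{ij}\in\cU$ with $r_{jj}=\tilde r_{jj}=D_j$ such that, for every $\cU$-module $Y$ and $y\in Y$,
\begin{equation}\label{eq:R}
\check R_{Y,V}(y\otimes v_j)=\sum_{l\le j}v_l\otimes r_{lj}y,\qquad
\check R_{V,Y}(v_j\otimes y)=\sum_{i\ge j}\tilde r_{ij}y\otimes v_i.
\end{equation}

Let $G_0=\GL(m)\times\GL(n)$, and let $\Xi$ be the set of pairs $\xi=(\mu,\nu)$ of weakly decreasing sequences $\mu\in\Z^m$, $\nu\in\Z^n$. We identify $\Z\Xi$ with the representation ring of $G_0$, and $\langle\cdot,\cdot\rangle$ is the form for which $\Xi$ is orthonormal. The trivial representation is denoted by $\xi_0$. For a $\cU$-module $Y$ let $[Y]\in\Z\Xi$ be the restriction to $G_0$ of the corresponding $\GL(N)$-module. Thus
\[
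[V_\la]=\sum_{\xi\in\Xi}c^\la_\xi\,\xi,
\]
where $c^\la_\xi=c^\la_{\mu\nu}$ is a Littlewood--Richardson coefficient. We call $\xi$ a \emph{type} of $\la$ if $c^\la_\xi\ne0$.

\section{The coideal subalgebra}\label{sec:B}

For $1\le i\le m$ and $n\le i<N$ choose $c_i\in\C^\times$, with $c_i=c_{N-i}$ for $i<m$. Put
\[
B_i=F_i-c_iE_{N-i}K_i^{-1}\quad(i<m\text{ or }i>n),\qquad B_i=F_i\quad(m<i<n).
\]
If $m<n$ we write $\ad(E_j)y=E_jy-K_jyK_j^{-1}E_j$ and put
\begin{align*}
B_m&=F_m-c_m\ad(E_{m+1}\cdots E_{n-1})(E_n)\,K_m^{-1},& u_2&=-c_m,\\
B_n&=F_n-c_n(-q)^{n-m-1}\ad(E_{n-1}\cdots E_{m+1})(E_m)\,K_n^{-1},& u_1&=q^{-1}c_n.
\end{align*}
If $m=n$ we choose $s\in\C$, put $B_m=F_m-c_mE_mK_m^{-1}+sK_m^{-1}$, and let $u_1,u_2$ be the roots of $u^2-(q-q^{-1})su+qc_m$, in either order.

The algebra $\cB$ is generated by all $B_i$, the $E_i$ with $m<i<n$, the $(D_iD_{i'})^{\pm1}$ with $i\le m$, and the $D_j^{\pm1}$ with $m<j\le n$. It satisfies $\Delta(\cB)\subset\cB\otimes\cU$, see \cite[Proposition 5.2]{Kol14}. The corresponding subalgebra of $\cU_q(\mathfrak{sl}(N))$ in \cite{Kol14} has the same image in $\End(V_\la)$, because $D_1\cdots D_N$ acts by a scalar and $q$ is not a root of unity. For $(m,n)=(1,2)$ that subalgebra is the one of \cite{AKR}, and
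\begin{equation}\label{eq:su3}
u_1/u_2=-c_2/(qc_1).
\end{equation}
We may regard $c_1,\ldots,c_{m-1},u_1,u_2$ as the free parameters. Up to and including Proposition \ref{prop:regular} we allow them to be non-zero elements of any extension field of $\C$.

Let $\cT$ be the category of direct summands of restrictions of $\cU$-modules to $\cB$, and $\cC$ the abelian category of subquotients of such restrictions. For a $\cU$-module $Y$ the exact functors $-\otimes Y$ and $-\otimes Y^*$ preserve both categories. They are adjoint on both sides, since $Y^{**}\simeq Y$.

Put $a_i=\prod_{j=i}^{m-1}(-c_j)^{-1}$ and define the reflection matrix $J\in\End(V)$, cf.\ \cite{NDS97}, by
\[
Jv_i=a_iv_{i'},\quad Jv_{i'}=-u_1u_2a_i^{-1}v_i+(u_1+u_2)v_{i'}\quad(i\le m),\qquad
Jv_j=u_2v_j\quad(m<j\le n).
\]
Then $(J-u_1)(J-u_2)=0$, and the characteristic polynomial of $J$ is $(z-u_1)^m(z-u_2)^n$.

\begin{lem}\label{lem:J}
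The operator $J$ commutes with the action of $\cB$ on $V$.
\end{lem}

\begin{proof}
For $i<m$ the generators $B_i$ and $B_{N-i}$ act by $e_{i+1,i}-c_ie_{(i+1)',i'}$ and $e_{i',(i+1)'}-c_ie_{i,i+1}$. These commute with $J$ because $a_{i+1}=-c_ia_i$. If $m<n$, then $B_m$ and $B_n$ act by $e_{m+1,m}+u_2e_{m+1,m'}$ and $e_{m',n}-u_1e_{m,n}$, and multiplication by $J$ on either side multiplies these matrices by $u_2$. If $m=n$, then $B_m$ acts as $J+sq^{-1}$ on the span of $v_m,v_{m'}$ and as $s$ on the other basis vectors. The claim is clear for the remaining generators.
\end{proof}

Hence, for every $\cU$-module $Y$,
\[
X_Y=\check R_{V,Y}(J\otimes1)\check R_{Y,V}
\]
is a $\cB$-automorphism of $Y\otimes V$. By \eqref{eq:R} it is the action of an element $X=\sum x_{ij}\otimes e_{ij}$ of $\cU\otimes\End(V)$, where $x_{ij}=\sum_{p\le i,\,l\le j}J_{pl}\tilde r_{ip}r_{lj}$. In particular
\begin{equation}\label{eq:shape}
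x_{ij}=0\quad(i\le n,\ j\le m),\qquad x_{N1}=a_1D_1D_N.
\end{equation}
Results like the next lemma are known, see \cite{KoSt,Kol20}. We give a proof which covers all parameters.

\begin{lem}\label{lem:X}
All $x_{ij}$ belong to $\cB$.
\end{lem}

\begin{proof}
Give $e_{ij}$ the degree $i-j$. The image of $\Delta(B_i)$ in $\cB\otimes\End(V)$ is $1\otimes e_{i+1,i}$ plus terms of degree at most $0$, and it commutes with $X$. Suppose that the image of $X$ in the $\cB\otimes\End(V)$-bimodule $(\cU/\cB)\otimes\End(V)$ is non-zero. Its component of highest degree then commutes with every $1\otimes e_{i+1,i}$, so it has the form $y\otimes1$ or $y\otimes e_{N1}$ with $y\neq0$. This contradicts $x_{11}=0$ and $x_{N1}\in\cB$.
\end{proof}

So $X$ gives a $\cB$-automorphism $X_M$ of $M\otimes V$, natural in $M\in\cC$. On $M\otimes V^{\otimes d}$ let $T_j$ be $T$ acting on the copies $j,j+1$ of $V$, and let $X_j=X_{M\otimes V^{\otimes(j-1)}}\otimes1$. Naturality and the hexagon identities give
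\[
X_iX_j=X_jX_i,\qquad X_{j+1}=T_jX_jT_j.
\]
Thus the affine Hecke algebra acts on $M\otimes V^{\otimes d}$ by $\cB$-endomorphisms. In particular, symmetric polynomials in the $X_j$ commute with the $T_j$.

Let $V'$ be the span of $v_1,\ldots,v_m$, and $V''$ the span of $v_{n+1},\ldots,v_N$.

\begin{lem}\label{lem:inj}
For $M\in\cC$ and any scalar $z$, the operator $\prod_{j=1}^d(X_j-z)$ is injective on $M\otimes(V')^{\otimes d}$.
\end{lem}

\begin{proof}
By \eqref{eq:shape}, $X$ maps $M\otimes V'$ into $M\otimes V''$. By \eqref{eq:T}, $T$ maps $V''\otimes V'$ to $V'\otimes V''$ and preserves $V''\otimes V''$. Hence the invertible operator $X_1\cdots X_d=(T_{d-1}\cdots T_1X_1)^d$ maps $M\otimes(V')^{\otimes d}$ into $M\otimes(V'')^{\otimes d}$. The $T_j$ only permute the indices of a tensor, and $X_1$ changes at most one index. So a product of fewer than $d$ of the $X_j$ leaves some index at most $m$, and contributes nothing to the component in $M\otimes(V'')^{\otimes d}$.
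\end{proof}

\subsection{Representation theory of $\cB$ for regular parameters}
We begin with a bound which holds for all parameters. It rests on the usual argument for spherical vectors, cf.\ \cite{Let00}.

\begin{lem}\label{lem:bound}
For $\cU$-modules $Y_1,Y_2$ we have $\dim\Hom_\cB(Y_1,Y_2)\le\langle[Y_1],[Y_2]\rangle$.
\end{lem}

\begin{proof}
By adjunction we may assume $Y_1=V_\la$ and $Y_2=V_0$. The vector $B_{i_1}\cdots B_{i_r}v_\la$ equals $F_{i_1}\cdots F_{i_r}v_\la$ plus weight vectors of smaller depth, so $V_\la=\cB v_\la$. The dimension is therefore at most one. The action of the $D_iD_{i'}$ and $D_j$ shows that it is zero unless $\la_i+\la_{i'}=0$ for $i\le m$ and $\la_j=0$ for $m<j\le n$. For such $\la$ the $\GL(N)$-module has a non-zero $G_0$-fixed vector, by the Cartan--Helgason theorem \cite[\S12.3]{GW}.
\end{proof}

The following proposition is essentially known, see \cite{HW26}. We prove it in the form that we need.

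\begin{prop}\label{prop:regular}
Let $u_1/u_2\notin q^{2\Z}$. There are modules $W_\xi\in\cT$, $\xi\in\Xi$, with $W_{\xi_0}=V_0$ and the following properties.
\begin{enumerate}[(i)]
\item $\dim W_\xi=\dim\xi$, and $W_\xi\otimes Y\simeq\bigoplus_\zeta W_\zeta^{\oplus\langle\xi\cdot[Y],\zeta\rangle}$ for every $\cU$-module $Y$.
\item $\dim\Hom_\cB(W_\xi,W_\zeta)=\delta_{\xi,\zeta}$.
\item On the summand of $W_{(\mu,\nu)}\otimes V$ in which $\mu_i$, respectively $\nu_j$, is raised by one, $X$ acts by the scalar $u_1q^{2(\mu_i+1-i)}$, respectively $u_2q^{2(\nu_j+1-j)}$.
\end{enumerate}
\end{prop}

\begin{proof}
On $V^{\otimes d}$ we have $X_1=J\otimes1$, so the Hecke algebra $\cH_d$ of type B with $(X_1-u_1)(X_1-u_2)=0$ acts. Under our hypothesis $\cH_d$ is split semisimple. Its irreducible modules are the Specht modules $S^\xi$ for bipartitions $\xi$ of $d$. They have bases indexed by standard tableaux, on which $X_j$ acts by $u_aq^{2(c-r)}$ if $j$ lies in row $r$ and column $c$ of component $a$, see \cite{AK,DJ}. Put $W_\xi=\Hom_{\cH_d}(S^\xi,V^{\otimes d})$.

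Let $\la$ be a partition of $r$ with at most $N$ parts, and $S^\la$ the Specht module of the Hecke algebra $\cH'_r$ of type A. Then $V_\la=\Hom_{\cH'_r}(S^\la,V^{\otimes r})$ by \cite{Jim}, so
\[
W_\xi\otimes V_\la\simeq\bigoplus_\zeta W_\zeta\otimes\Hom_{\cH_d\otimes\cH'_r}(S^\xi\otimes S^\la,S^\zeta).
\]
The tensor spaces and the Specht modules are defined over the ring of Laurent polynomials in $q$ and the parameters. Identities between their characters specialise. Hence $\dim W_\xi$ and the multiplicities in the last formula are the same at all specialisations at which the Hecke algebras are semisimple. At $q=1$, $u_1=1$, $u_2=-1$ they are given by the classical Schur--Weyl duality between $G_0$ and the hyperoctahedral group. So $W_\xi\ne0$ exactly when $\xi\in\Xi$, and (i) holds for polynomial $\xi$ and $Y$.

Lemma \ref{lem:bound} gives $\dim\End_\cB(V^{\otimes d})\le\sum_{\xi\in\Xi}(\dim S^\xi)^2$, the sum being over bipartitions of $d$. This forces (ii) in degree $d$, and different degrees are separated by $D_1\cdots D_N\in\cB$. Part (iii) is the formula for the action of $X_{d+1}$ on tableaux.

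Finally, by (i), tensoring with $\det$ adds one to all entries of $\xi$, and by \eqref{eq:R} it multiplies $X$ by $q^2$. So the definition of $W_\xi$ and (i)--(iii) extend to all $\xi$ and $Y$ by tensoring with powers of $\det$.
\end{proof}

\subsection{Characters of direct summands}
From now on the parameters are complex numbers. Let $\cO=\C[[t]]$ and $\K=\C((t))$. Replacing $u_1$ by $(1+t)u_1$ in the generators gives an $\cO$-algebra $\widetilde\cB\subset\cO\otimes\cU$. Over $\K$ its parameter is regular, and $W_\xi$ now denotes the corresponding module over $\K$. A \emph{lift} of $M\in\cT$ is a direct summand $\widetilde M$ of a $\widetilde\cB$-module $\cO\otimes Y$, with $Y$ a $\cU$-module, such that $\widetilde M/t\widetilde M\simeq M$.

\begin{prop}\label{prop:ch}
Every $M\in\cT$ has a lift, unique up to isomorphism, and all morphisms in $\cT$ lift. Define $\ch M=\sum n_\xi\,\xi$ by $\K\otimes_\cO\widetilde M\simeq\bigoplus W_\xi^{\oplus n_\xi}$. Then, for $M,M'\in\cT$ and every $\cU$-module $Y$,
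\[
\ch Y=[Y],\qquad\ch(M\otimes Y)=\ch M\cdot[Y],\qquad\dim\Hom_\cB(M,M')=\langle\ch M,\ch M'\rangle.
\]
Moreover $\dim M=\dim\ch M$, and $\ch M$ determines the composition factors of $M$.
\end{prop}

\begin{proof}
The $\cO$-module $\Hom_{\widetilde\cB}(\cO\otimes Y_1,\cO\otimes Y_2)$ is saturated in the module of all $\cO$-linear maps. It has rank $\langle[Y_1],[Y_2]\rangle$ by Proposition \ref{prop:regular}. So its reduction modulo $t$ embeds in $\Hom_\cB(Y_1,Y_2)$, and Lemma \ref{lem:bound} shows that the embedding is onto. Idempotents lift because $\cO$ is complete. Hence lifts exist, and $\Hom_\cB(M,M')$ is the reduction of $\Hom_{\widetilde\cB}(\widetilde M,\widetilde M')$. A lift of an isomorphism is an isomorphism, which gives uniqueness.

The formulas now follow from Proposition \ref{prop:regular}. Finally, $\ch M$ determines the traces of the elements of $\widetilde\cB$ on $\widetilde M$. It therefore determines the traces of the elements of $\cB$ on $M$, and hence the composition factors.
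\end{proof}

\section{The branching rule}\label{sec:branching}

In this section $u_1/u_2=q^{2k}$ with $k\in\Z$, unless stated otherwise. We encode $\xi=(\mu,\nu)\in\Xi$ by the two sets
\[
\sA=\sA(\xi)=\{\mu_i+k+n-i:1\le i\le m\},\qquad\sB=\sB(\xi)=\{\nu_j+n-j:1\le j\le n\}.
\]
The \emph{vertices} of $\xi$ are the elements of $\sA\setminus\sB$, labelled $\sa$, and those of $\sB\setminus\sA$, labelled $\sfb$. Read the labels in increasing order as brackets. If $k\le0$, then $\sfb$ opens and $\sa$ closes. If $k>0$, then $\sa$ opens and $\sfb$ closes. The matched pairs are the \emph{cups} of $\xi$, and the unmatched vertices are its \emph{rays}. With this convention $\xi_0$ has no cups.

Cups do not cross, no ray lies inside a cup, and the closing rays precede the opening rays. Conversely, a diagram with these three properties is the bracket matching of exactly one labelling. There are $n-m$ more rays labelled $\sfb$ than $\sa$. We call $\xi$ \emph{full} if it has exactly $n-m$ rays. Joining the rays of $\xi$ labelled $\sa$ to the nearest rays labelled $\sfb$ by nested cups, and keeping $\sA\cap\sB$ fixed, gives the diagram of a full element $\bar\xi$.

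If $\xi$ has $r$ cups, let $b_\xi\in\Z\Xi$ be the sum of the $2^r$ elements obtained from $\xi$ by interchanging the two labels on each cup of some set of cups. Write $\xi\to\zeta$ if $\zeta\ne\xi$ occurs in $b_\xi$. Such a step preserves the multiset $\sA\uplus\sB$ and changes the sum of the elements of $\sA$ in a fixed direction. So the $b_\xi$ form a basis of $\Z\Xi$, and
\begin{equation}\label{eq:t}
[V_\la]=\sum_\xi t^\la_\xi\,b_\xi,\qquad
t^\la_\xi=\sum_{r\ge0}(-1)^r\sum_{\zeta_r\to\cdots\to\zeta_1\to\zeta_0=\xi}c^\la_{\zeta_r}.
\end{equation}

\begin{thm}\label{thm:branching}
Let $u_1/u_2=q^{2k}$. For every $\la$ the integers $t^\la_\xi$ are non-negative, and
\[
V_\la|_\cB\simeq\bigoplus_{\xi:\ t^\la_\xi>0}M_\xi^{\oplus t^\la_\xi},
\]
where the $\cB$-modules $M_\xi$ are indecomposable, pairwise non-isomorphic and independent of $\la$. They have the following properties.
\begin{enumerate}[(i)]
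\item $\ch M_\xi=b_\xi$. In particular $\dim M_\xi=\dim b_\xi$ and $\dim\Hom_\cB(M_\xi,M_\zeta)=\langle b_\xi,b_\zeta\rangle$.
\item The irreducible modules in $\cC$ can be labelled $L_\eta$, with $\eta\in\Xi$ full, so that the socle and the head of $M_\xi$ are both $L_{\bar\xi}$, and
\[
[M_\xi:L_\eta]=\langle b_\xi,b_\eta\rangle,\qquad[V_\la:L_\eta]=c^\la_\eta+\sum_{\zeta:\ \eta\to\zeta}c^\la_\zeta.
\]
\item $M_\xi$ is irreducible if and only if $\xi$ has no cups. The module $V_\la|_\cB$ is completely reducible if and only if no type of $\la$ has a cup.
\item If $t^\la_\xi>0$, then $\xi$ has at most as many rays as $\xi_0$.
\end{enumerate}
\end{thm}

Proposition \ref{prop:TL} below leads to a rule for $t^\la_\xi$ without cancellation. The condition in (iii) can be solved. For a non-empty partition $\al$ with $\ell(\al)$ parts let $H(\al)=\al_1+\ell(\al)-1$ be its largest hook length, and put $H(\emptyset)=0$.

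\begin{thm}\label{thm:criterion}
Let $u_1/u_2=q^{2k}$ with $k\le0$, and put $h=\la_{\min(n,m-k)}$. Let $\al$ and $\be$ be the partitions formed by the positive numbers among the $\la_i-h$ and among the $h-\la_i$, respectively. Then $V_\la|_\cB$ is completely reducible if and only if the following three conditions hold:
\begin{enumerate}[(a)]
\item $H(\al)\le-k$;
\item $H(\be)\le|k+n-m|$;
\item if $k+n<m$ and $\al,\be\ne\emptyset$, then $k+n\le1-\al_1-\be_1$ or $k+n\ge\ell(\al)+\ell(\be)-1$.
\end{enumerate}
For $k>0$, the module $V_\la|_\cB$ is completely reducible if and only if these conditions hold with $(\la^*,m-n-k)$ in place of $(\la,k)$.
\end{thm}

Subsections \ref{subsec:blocks} and \ref{subsec:inj} are devoted to Theorem \ref{thm:branching}. Theorem \ref{thm:criterion} is deduced from it in Appendix \ref{app}.

\subsection{Blocks and translation functors}\label{subsec:blocks}
For $M\in\cC$, the joint $(-q^{-1})$-eigenspace of the $T_j$ in $M\otimes V^{\otimes N}$ is $M\otimes\det$. The coefficients of $\prod_{j=1}^N(z-X_j)$ preserve it. Since $-\otimes\det$ is an equivalence, they define commuting natural endomorphisms of $M$. The same construction applies to lifts. By Proposition \ref{prop:regular}(iii) the polynomial acts on $W_{(\mu,\nu)}$ by
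\begin{equation}\label{eq:central}
\prod_{i=1}^m\bigl(z-(1+t)u_1q^{2(\mu_i+1-i)}\bigr)\prod_{j=1}^n\bigl(z-u_2q^{2(\nu_j+1-j)}\bigr).
\end{equation}
Put $\theta_i=u_2q^{2(i+1-n)}$, and let $\ga_i\in\{0,1,2\}$ be the multiplicity of $i\in\Z$ in $\sA\uplus\sB$. We call $\ga=(\ga_i)_{i\in\Z}$ the \emph{block} of $\xi$. Modulo $t$, \eqref{eq:central} is $\prod_i(z-\theta_i)^{\ga_i}$. Taking generalised eigenspaces gives
\[
\cC=\bigoplus_\ga\cC_\ga,
\]
with projections $\pr_\ga$. For $M\in\cT$ the character of $\pr_\ga M$ is the part of $\ch M$ in the block $\ga$. Each module in $\cC_\ga$ is a subquotient of a module in $\cT\cap\cC_\ga$.

With $\epsilon_i$ the unit vectors, define on $\cC_\ga$
\[
\cF_i=\pr_{\ga-\epsilon_i+\epsilon_{i+1}}(-\otimes V),\qquad\cE_i=\pr_{\ga+\epsilon_i-\epsilon_{i+1}}(-\otimes V^*).
\]
These functors on $\cC$ are exact and adjoint on both sides. So they preserve projective and injective objects, and they also preserve $\cT$. On characters they act by operators $f_i$ and $e_i$. By Pieri's rule $f_i\xi$ is the sum of the at most two elements obtained by replacing $i$ by $i+1$ in $\sA$ or in $\sB$, and $e_i$ is the transpose of $f_i$.

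\begin{lem}\label{lem:diagrams}
Let $\xi$ lie in the block $\ga$.
\begin{enumerate}[(i)]
\item If $(\ga_i,\ga_{i+1})=(2,0)$, then $f_ib_\xi=b_{\zeta}$, where the diagram of $\zeta$ is that of $\xi$ with the cup $\{i,i+1\}$ added. The same holds for $e_ib_\xi$ if $(\ga_i,\ga_{i+1})=(0,2)$.
\item If $\{i,i+1\}$ is a cup of $\xi$, then $f_ib_\xi=2b_{\zeta}$, where $\zeta$ is obtained by deleting this cup. Otherwise $f_ib_\xi$ is $0$ or a single $b_{\zeta}$. In all cases $\zeta$ has at most as many rays as $\xi$, so it is full if $\xi$ is.
\end{enumerate}
\end{lem}

\begin{proof}
The element $b_\xi$ is the sum of all labellings which keep the labels of the rays and give different labels to the ends of each cup. This gives (i). If $\ga_i-\ga_{i+1}=1$, then $f_i$ only moves a vertex. If $\ga_i=0$ or $\ga_{i+1}=2$, then $f_ib_\xi=0$.

There remains the case $\ga_i=\ga_{i+1}=1$. Here $f_i$ kills the labellings with equal labels at $i,i+1$, and deletes these two vertices from the others. If they form a cup, each resulting labelling is obtained twice. If they lie on two different cups, these merge into one. If one lies on a cup and the other is a ray, the other end of the cup becomes a ray with the label of the old ray. If both are rays, the result is zero or the two rays are deleted. Each resulting diagram has the three properties listed at the beginning of the section.
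\end{proof}

\begin{lem}\label{lem:Hecke}
Let $M\in\cC$.
\begin{enumerate}[(i)]
\item $M\otimes V=\bigoplus_i\cF_iM$, and $X-\theta_i$ is nilpotent on $\cF_iM$.
\item The operators $X_1,X_2,T_1$ preserve $\cF_i^2M$. On a non-zero subquotient for these operators, $X_2$ is not a scalar.
\item If $|i-j|\ge2$, then $\cE_i\cE_j\simeq\cE_j\cE_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $M\in\cT$, (i) follows from Proposition \ref{prop:regular} by reduction modulo $t$, and it passes to subquotients.

For $M\in\cC_\ga$ the module $\cF_i^2M$ is a block component of $M\otimes V^{\otimes2}$, so it is preserved by all endomorphisms. If $X_2$ were a scalar on a subquotient, then $X_1=\theta_iT_1^{-2}$ would have an eigenvalue $q^{\pm2}\theta_i$ there, contrary to (i). This proves (ii).

The operator $\phi=T_1X_1-X_1T_1$ satisfies
\[
\phi X_1=X_2\phi,\qquad\phi X_2=X_1\phi,\qquad\phi^2=(qX_1-q^{-1}X_2)(qX_2-q^{-1}X_1).
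\]
By (i) it gives an isomorphism $\cF_j\cF_i\simeq\cF_i\cF_j$ for $|i-j|\ge2$. Taking adjoints gives (iii).
\end{proof}

Let the transposition $s_i=(i\ i+1)$ of $\Z$ act on blocks, and on $\Xi$ through $\sA$ and $\sB$.

\begin{lem}\label{lem:equiv}
If $r=\ga_i-\ga_{i+1}>0$, then $G=\pr_{s_i\ga}(-\otimes\Lambda^r)$ is an equivalence $\cC_\ga\to\cC_{s_i\ga}$. Both $G$ and its inverse preserve $\cT$, and $G$ acts on characters by $b_\xi\mapsto b_{s_i\xi}$.
\end{lem}

\begin{proof}
By Pieri's rule $G$ acts on characters by the bijection $\xi\mapsto s_i\xi$, which does not change the word of labels. The two-sided adjoint $G^*=\pr_\ga(-\otimes(\Lambda^r)^*)$ acts by the inverse bijection. Put $\Theta=G^*G$. By Proposition \ref{prop:ch}, $\Theta M$ and $M$ have the same composition factors for $M\in\cT\cap\cC_\ga$. Every irreducible $L\in\cC_\ga$ is a composition factor of such an $M$.

Let $\rho(M)$ be the number of composition factors of $M$ which are not killed by $G$. If $GL\ne0$, then by adjunction $L$ is both a submodule and a quotient of $\Theta L$. So $\rho(\Theta L)\ge\rho(L)$ for every $L$, and $\rho(\Theta M)=\rho(M)$ forces equality. Hence for $GL\ne0$ the module $L$ occurs only once in $\Theta L$, and $\Theta L=L\oplus Q$ with $GQ=0$. As $\Hom_\cB(Q,\Theta L)=\Hom_\cB(GQ,GL)=0$, we get $Q=0$.

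Now $\dim\Theta M=\dim M$ shows that $G$ kills no irreducible module. So the unit $\mathrm{Id}\to G^*G$ is an isomorphism on irreducible modules, and by exactness on all modules. The same argument with $G$ and $G^*$ interchanged shows that the counit $GG^*\to\mathrm{Id}$ is an isomorphism.
\end{proof}

\begin{rmk}\label{rmk:regular}
For a regular complex parameter each block consists of a single $\xi$. The same proof then shows that $-\otimes V$ induces equivalences between neighbouring blocks. So the modules of Proposition \ref{prop:regular} are irreducible, since $V_0$ is. This recovers the classical branching rule of \cite{HW26} in our normalisation.
\end{rmk}

Let $p=p(\ga)\le m$ be the number of $i$ with $\ga_i=2$. We call $\ga$ \emph{standard} if $\ga_i=2$ for $1\le i\le p$ and $\ga_i=1$ for $p<i\le N-p$. Lemma \ref{lem:equiv} connects each block to the standard one with the same $p$.

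\begin{lem}\label{lem:nonzero}
Let $\ga$ be standard with $p<m$, and let $L\in\cC_\ga$ be irreducible. Then $\cF_iL\ne0$ for some $i$ with $p<i<N-p$.
\end{lem}

\begin{proof}
Otherwise $L\otimes V=\cF_pL\oplus\cF_{N-p}L$. Both summands are irreducible or zero by Lemma \ref{lem:equiv}, so $(X-\theta_p)(X-\theta_{N-p})=0$ on $L\otimes V$.

Since $p+1\le m$, there is a non-zero $y\in L\otimes(V')^{\otimes(p+1)}$ with $T_jy=-q^{-1}y$ for all $j$. By Lemma \ref{lem:inj} the vector $y'=\prod_{j=1}^{p+1}(X_j-\theta_{N-p})\,y$ is non-zero. It satisfies $T_jy'=-q^{-1}y'$ and $X_1y'=\theta_py'$. Hence $X_{p+1}y'=q^{-2p}\theta_py'=\theta_0y'$, so that $\cF_0(L\otimes V^{\otimes p})\ne0$. This is impossible, because all blocks occurring in $L\otimes V^{\otimes p}$ are supported on the positive integers.
\end{proof}

\subsection{The injective modules}\label{subsec:inj}
We now construct the injective objects of $\cC$ by adding one cup at a time.

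\begin{lem}\label{lem:cup}
Let $(\ga_i,\ga_{i+1})=(0,2)$ and let $M\in\cT\cap\cC_\ga$ be indecomposable. Then $\cE_iM$ is indecomposable.
\end{lem}

\begin{proof}
Let $x=X-\theta_i$, a natural endomorphism of $\cF_i$, and let $\iota:\mathrm{Id}\to\cF_i\cE_i$ be the unit. Define a natural endomorphism $y$ of $\cE_i$ by $\cF_i(y)\iota=x\iota$. Both $x$ and $y$ are nilpotent on each module. We claim that
\[
\psi_Q=(\iota,x\iota):Q\oplus Q\to\cF_i\cE_iQ
\]
is injective for all $Q\in\cC_\ga$. By exactness we may assume that $Q$ is irreducible. By Lemma \ref{lem:equiv} with $r=2$, $Q$ is a submodule of some $\cF_i^2Q'$. Apply Lemma \ref{lem:Hecke}(ii) to the sum of all submodules of $\cF_i^2Q'$ isomorphic to $Q$. We obtain $g:Q\to\cF_i(\cF_iQ')$ with $xg\ne0$. By adjunction $g=\cF_i(g')\iota$ for some $g'$, so $x\iota\ne0$. As $x$ is nilpotent, $\iota$ and $x\iota$ are linearly independent, and the claim follows from Schur's lemma.

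Under the adjunction the endomorphism $\cE_i(g_1)+y\,\cE_i(g_2)$ of $\cE_iM$ corresponds to $\iota g_1+x\iota g_2$. By the claim we get an injection $\End_\cB(M)^{2}\to\End_\cB(\cE_iM)$. It is bijective by Proposition \ref{prop:ch}, since $f_ie_i=2$ on this block. So $\End_\cB(\cE_iM)$ is generated by the image of the local algebra $\End_\cB(M)$ and a nilpotent element commuting with it. It is therefore local.
\end{proof}

\begin{prop}\label{prop:P}
For each full $\eta$ there is an indecomposable $P_\eta\in\cT$ with $\ch P_\eta=b_\eta$ which is projective and injective in $\cC$. Its socle $L_\eta$ is irreducible and isomorphic to its head. Every irreducible module in $\cC$ is isomorphic to exactly one $L_\eta$. Every injective object of $\cC$ is a direct sum of modules $P_\eta$, and so is determined by its character.
\end{prop}

\begin{proof}
An indecomposable injective object has an irreducible socle. Indeed, a non-trivial projection of the socle would extend to an endomorphism which is neither nilpotent nor invertible. Dually, an indecomposable projective object has an irreducible head.

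It suffices to construct the $P_\eta$ in each block and to embed every irreducible module of the block in one of them. The statements on injective objects and on the labelling then follow from the uniqueness of injective hulls. Moreover, if the head of $P_\eta$ is $L_\zeta$, then
\[
\langle b_\eta,\ch M\rangle=[M:L_\zeta]=\langle\ch M,b_\zeta\rangle\qquad(M\in\cT).
\]
Taking $M=P_\eta$ and $M=P_\zeta$ gives $\langle b_\eta-b_\zeta,b_\eta-b_\zeta\rangle=0$, so $\zeta=\eta$.

We use descending induction on $p(\ga)$, and by Lemma \ref{lem:equiv} we may take $\ga$ standard. If $p=m$, the block has one element $\eta$, and $\dim\eta=1$. For $M\in\cT\cap\cC_\ga$ the algebra $\widetilde\cB$ acts on $\widetilde M$ by the same scalars as on $W_\eta$. A non-zero $M$ exists, since $\eta$ is a type of some $\la$. So $\cC_\ga$ is semisimple with a single irreducible module, which we take as $P_\eta$.

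Let $p<m$ and let $\eta$ be full. It has $m-p$ cups, so it has an innermost cup $\{i,i+1\}$. Define the full element $\eta^i$ by $f_ib_\eta=2b_{\eta^i}$, and put $P_\eta=\cE_iP_{\eta^i}$. This module is projective and injective. It has character $b_\eta$ by Lemma \ref{lem:diagrams}(i), and it is indecomposable by Lemma \ref{lem:cup}.

It does not depend on the choice of $i$. Indeed, if $\{j,j+1\}$ is another cup, let $\eta^{ij}$ be obtained by deleting both cups. By induction, injective objects in the blocks of $\eta^i$ and $\eta^j$ are determined by their characters. So Lemma \ref{lem:Hecke}(iii) gives
\[
\cE_iP_{\eta^i}\simeq\cE_i\cE_jP_{\eta^{ij}}\simeq\cE_j\cE_iP_{\eta^{ij}}\simeq\cE_jP_{\eta^j}.
\]

Finally let $L\in\cC_\ga$ be irreducible, and choose $i$ as in Lemma \ref{lem:nonzero}. By induction $\Hom_\cB(L,\cE_iP_\zeta)=\Hom_\cB(\cF_iL,P_\zeta)$ is non-zero for some full $\zeta$. We have $\zeta=\eta^i$, where $\eta$ is obtained by adding the cup $\{i,i+1\}$. Hence $L$ embeds in $P_\eta$.
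\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branching}]
Say that $M\in\cT$ \emph{realises} $\xi$ if $\ch M=b_\xi$ and both the socle and the head of $M$ are irreducible.

\emph{Step 1: the socle and head of such an $M$ are $L_{\bar\xi}$.} If the socle or the head is $L_\eta$, then $M$ is a submodule or a quotient of $P_\eta$. The map lifts to an injection or a surjection, so every term of $b_\xi$ occurs in $b_\eta$. Two terms of $b_\eta$ differ on a union of cups of $\eta$. Hence every cup of $\xi$ is a cup of $\eta$. The other cups of $\eta$ join all rays of $\xi$ labelled $\sa$ to rays labelled $\sfb$. They neither cross nor enclose a ray of $\eta$, so $\eta=\bar\xi$.

\emph{Step 2: $M$ is determined by $\xi$.} For $P\in\cT$, let $\widetilde P[\xi]$ be the intersection of $\widetilde P$ with the sum of the $W_\zeta$-isotypic components of $\K\otimes_\cO\widetilde P$, where $\zeta$ runs over the terms of $b_\xi$. A lift of an injective map is split injective over $\cO$, so its image is saturated. Since $\ch P_{\bar\xi}$ is multiplicity free, $\widetilde M\simeq\widetilde P_{\bar\xi}[\xi]$. We write $M=M_\xi$.

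\emph{Step 3: $\cF_iM_\xi$ is zero or a direct sum of modules realising the element $\zeta$ of Lemma \ref{lem:diagrams}(ii).} Put $\eta=\bar\xi$. Then $\cF_iM_\xi$ is both a submodule and a quotient of the injective module $\cF_iP_\eta$.

Suppose that $\{i,i+1\}$ is not a cup of $\eta$, and hence not a cup of $\xi$. By Lemma \ref{lem:diagrams} and Proposition \ref{prop:P}, $\cF_iP_\eta$ is zero or has irreducible socle and head. The claim follows.

Suppose now that $\{i,i+1\}$ is a cup of $\eta$. Then $\cF_iP_\eta\simeq P\oplus P$, with $P$ one of the modules of Proposition \ref{prop:P}. If $\{i,i+1\}$ is also a cup of $\xi$, then $\ch\cF_iM_\xi=2b_\zeta$. As in Step 2, the lift of $\cF_iM_\xi$ is isomorphic to $\widetilde P[\zeta]\oplus\widetilde P[\zeta]$. So $\cF_iM_\xi\simeq Q\oplus Q$ for some $Q$. The socle and head of this module have length at most two, so $Q$ realises $\zeta$.

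If $\{i,i+1\}$ is not a cup of $\xi$, then $i$ and $i+1$ are rays of $\xi$ with different labels, and $\ch\cF_iM_\xi=b_\zeta$. The label at $i$ is the same in all terms of $b_\xi$. By Proposition \ref{prop:regular}(iii), $X$ acts by a scalar on the lift of $\cF_iM_\xi$, hence on $\cF_iM_\xi$. On the other hand $P_\eta\simeq\cF_iP'$ for some $P'$, by Lemma \ref{lem:diagrams}(i) and Proposition \ref{prop:P}. By Lemma \ref{lem:Hecke}(ii), $X$ is not a scalar on the socle of $\cF_iP_\eta\simeq\cF_i^2P'$, nor on its head. Both have length two. So the socle and the head of $\cF_iM_\xi$ have length one, and $\cF_iM_\xi$ realises $\zeta$.

\emph{Step 4: conclusion.} A power of $\det$ realises an element whose diagram is a translate of that of $\xi_0$. By Step 3, $\det^{\otimes r}\otimes V^{\otimes d}$ is a direct sum of modules $M_\xi$, where each $\xi$ has at most as many rays as $\xi_0$. Every $V_\la$ is a summand of such a module, with $r\in\Z$. The Krull--Schmidt theorem and \eqref{eq:t} give the decomposition, (i) and (iv). Part (ii) follows from Step 1 and $[M:L_\eta]=\dim\Hom_\cB(P_\eta,M)$.

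If $\xi$ has a cup, then $\dim\End_\cB(M_\xi)>1$, so $M_\xi$ is not irreducible. If $\xi$ has no cups, then as in Step 1 the only full $\eta$ with $\langle\xi,b_\eta\rangle\ne0$ is $\bar\xi$, so $M_\xi$ is irreducible by (ii). Finally, $t^\la_\xi>0$ implies that $\xi$ is a type of $\la$. If no such $\xi$ has a cup, then $t^\la_\xi=c^\la_\xi$ for all $\xi$. This proves (iii).
\end{proof}

\subsection{The multiplicities}
We recall the immanants of \cite{RS}. The Temperley--Lieb algebra with loop value $2$ has a basis of non-crossing matchings $\tau$ of $N$ row points and $N$ column points. Let $\vartheta$ be the homomorphism to it from $\C S_N$ which sends $1+s_i$ to the $i$-th generator. For an $N\times N$ matrix $Z$, the immanant $\Imm_\tau(Z)$ is the coefficient of $\tau$ in
\begin{equation}\label{eq:imm}
\sum_{\sigma\in S_N}\vartheta(\sigma)\,Z_{1,\sigma(1)}\cdots Z_{N,\sigma(N)}.
\end{equation}
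Label $m$ rows and $m$ columns by $\sa$, and the others by $\sfb$. By \cite[Proposition 4.3]{RS}, the product of the two corresponding complementary minors is the sum of the $\Imm_\tau(Z)$ over all \emph{compatible} $\tau$. These are the matchings in which strands within one side join different labels and through strands join equal labels.

Let $\xi$ have at most as many rays as $\xi_0$. List $\sA(\xi)\uplus\sB(\xi)$ as $g_1\ge\cdots\ge g_N$, and $\sA(\xi_0)\uplus\sB(\xi_0)$ as $g^0_1\ge\cdots\ge g^0_N$. Let $Z=(h_{g_i-g^0_j})$, where $h_r$ is the complete symmetric function. Define a matching $\tau(\xi)$ as follows. On each side join the points with equal entries. On the row side draw the cups of $\xi$. On the column side draw nested cups around the place where the labels of $\xi_0$ change, until both sides have equally many unused points. Join these points by through strands.

\begin{prop}\label{prop:TL}
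If $\la_N\ge0$, then $t^\la_\xi$ is the coefficient of the Schur function $s_\la$ in $\Imm_{\tau(\xi)}(Z)$.
\end{prop}

\begin{proof}
Let $\zeta=(\mu,\nu)$ lie in the block of $\xi$. Label the rows according to $\zeta$ and the columns according to $\xi_0$. By the Jacobi--Trudi formula the product of the two minors is $s_\mu s_\nu$, or zero if $\zeta$ has a negative entry. In both cases the coefficient of $s_\la$ is $c^\la_\zeta$.

If two adjacent rows or columns of $Z$ are equal, then \eqref{eq:imm} is divisible on the corresponding side by $\vartheta(1+s_i)$. So $\Imm_\tau(Z)=0$ unless $\tau$ joins all points with equal entries on each side. The remaining column labels change at most once, so in a compatible $\tau$ the other cups on the column side are nested around that place. The through strands then carry closing labels followed by opening labels. Hence the row side of $\tau$ is the diagram of some $\omega\in\Xi$, and $\tau=\tau(\omega)$. Compatibility with the row labels means that $\zeta$ occurs in $b_\omega$. Therefore
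\[
c^\la_\zeta=\sum_\omega\langle b_\omega,\zeta\rangle\cdot\bigl(\text{coefficient of }s_\la\text{ in }\Imm_{\tau(\omega)}(Z)\bigr),
\]
and the result follows by comparison with \eqref{eq:t}.
\end{proof}

\begin{rmk}
The condition $\la_N\ge0$ can always be arranged by tensoring with a power of $\det$. Nguyen and Pylyavskyy \cite{NP} prove that the coefficient of $s_\la$ in $\Imm_\tau(Z)$ is the number of Yamanouchi shuffle tableaux of the shape given by $(g,g^0)$, of Temperley--Lieb type $\tau$ and of content $\la$. So these tableaux count the summands $M_\xi$ of $V_\la|_\cB$.
\end{rmk}

\subsection{The case of rank one}

\begin{cor}\label{cor:rankone}
Let $m=1$. Each block contains at most two types of $\la$. The component of $V_\la|_\cB$ in a block with one type is irreducible. The component in a block with two types is indecomposable but not irreducible. Hence, for every value of the parameter, $V_\la|_\cB$ is a multiplicity free sum of indecomposable modules.
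\end{cor}

\begin{proof}
The types are the pairs $(|\la|-|\nu|,\nu)$ with $\la_j\ge\nu_j\ge\la_{j+1}$, each with multiplicity one. So $\sB$ has exactly one element in each of the $n$ disjoint intervals $[\la_{j+1}+n-j,\la_j+n-j]$. A multiset with $n+1$ elements contains at most two such sets. Each block has exactly one element without cups. So the character of a non-zero component, being a sum of elements $b_\xi$, is a single $b_\xi$. Now apply Theorem \ref{thm:branching}, and Remark \ref{rmk:regular} for regular parameters.
\end{proof}

Now let $(m,n)=(1,2)$ and $\la=(l_1+l_2,l_2,0)$, which is the weight $l_1\varpi_1+l_2\varpi_2$. As in \cite{AKR} we index the types by pairs $(i,x)$ with $0\le i\le l_1$ and $0\le x\le l_2$. Here $\nu=(l_2+i,l_2-x)$, and the dimension is $i+x+1$.

\begin{cor}\label{cor:su3}
The module $V_\la|_\cB$ fails to be completely reducible if and only if $c_2/c_1=-q^{2k+1}$ for an integer $k$ with
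\[
-l_1-l_2+\delta_{l_2,0}\le k\le l_1+l_2-1-\delta_{l_1,0}.
\]
For such $k$, two distinct types $(i,x)$ and $(j,y)$ belong to the same indecomposable summand exactly when
\[
x=y,\quad i+j=k+l_1-l_2+x,\qquad\text{or}\qquad i=j,\quad x+y=l_2-l_1+i-k-1.
\]
This summand is uniserial of length three. Every other type gives an irreducible summand.
\end{cor}

\begin{proof}
By \eqref{eq:su3} the parameter is singular when $c_2/c_1=-q^{2k+1}$. We have $\sA=\{l_1-i+x+k+1\}$ and $\sB=\{l_2+i+1,l_2-x\}$, so the displayed conditions say that the two types lie in one block. The first has a solution when $l_1\ge1$ and $1-l_1\le k\le l_1+l_2-1$. The second has a solution when $l_2\ge1$ and $-l_1-l_2\le k\le l_2-2$. The union of these sets is the stated range. A block with three vertices has two full elements $\eta,\zeta$, and $\langle b_\eta,b_\eta\rangle=2$, $\langle b_\eta,b_\zeta\rangle=1$. So a summand with a cup has length three. It is uniserial because its socle and head are irreducible.
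\end{proof}

\begin{rmk}
For $\la=(1,0,0)$ the only exceptional value is $c_2=-qc_1$, which is the example in \cite[\S4]{AKR}. The unique composition series is
\[
0\subset\langle c_1v_1+v_3\rangle\subset\langle c_1v_1+v_3,\,v_2\rangle\subset V.
\]
So there is an invariant line, contrary to what is said in the arXiv version of that example, but it has no invariant complement.
\end{rmk}

\appendix

\section{Proof of Theorem \ref{thm:criterion}}\label{app}

By Theorem \ref{thm:branching}(iii) we must decide when no type of $\la$ has a cup. The substitution
\begin{equation}\label{eq:refl}
(\la,\mu,\nu,k)\mapsto(\la^*,\mu^*,\nu^*,m-n-k)
\end{equation}
reflects $\sA$ and $\sB$ by $i\mapsto n-1-i$. This reduces the case $k>0$ to the case $k<0$. So let $k\le0$ and put $w=k+n$. A type has a cup if and only if there are $b\in\sB\setminus\sA$ and $a\in\sA\setminus\sB$ with $b<a$. Adding a constant to all entries translates the diagrams, so we assume $h=0$. We put $\al_1=0$ if $\al=\emptyset$, and likewise for $\be$. The numbers of positive and negative entries of a sequence are denoted by $\ell^+$ and $\ell^-$.

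\begin{proof}[Proof of sufficiency]
Assume (a)--(c), and let $(\mu,\nu)$ be a type. The Littlewood--Richardson rule gives $\mu_i\le\la_i$ and $\nu_j\le\la_j$, and it gives $\nu_j\le\la_{j+1}$ if $\mu_1=\la_1$. Together with the symmetric and dual statements, this yields $\ell^+(\mu)\le\ell(\al)$, $\ell^-(\nu)\le\ell(\be)$ and
\[
\mu_1+\ell^+(\nu)\le H(\al),\qquad-\mu_m+\ell^-(\nu)\le H(\be),\qquad-\nu_n+\ell^-(\mu)\le H(\be).
\]
The zero entries of $\mu$ and $\nu$ show that
\[
\sA\supset\Z\cap[w-m+\ell^-(\mu),\,w-1-\ell^+(\mu)],\qquad\sB\supset\Z\cap[\ell^-(\nu),\,n-1-\ell^+(\nu)].
\]
By (a) we have $\max\sA\le n-1-\ell^+(\nu)$. So every $a\in\sA\setminus\sB$ satisfies $a<\ell^-(\nu)$. If $w\ge m$, then (b) gives $\min\sA\ge\ell^-(\nu)$, so $\sA\subset\sB$ and there is no cup.

If $w<m$, then (b) gives $\min\sB\ge w-m+\ell^-(\mu)$. So every $b\in\sB\setminus\sA$ satisfies $b\ge w-\ell^+(\mu)$. A cup $b<a$ would therefore give
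\[
w-\ell(\al)\le b<a\le\ell(\be)-1,\qquad-\be_1\le b<a\le\al_1+w-1.
\]
These inequalities force $\al,\be\ne\emptyset$ and $2-\al_1-\be_1\le w\le\ell(\al)+\ell(\be)-2$, contrary to (c).
\end{proof}

For the converse we build types by \emph{concatenation}. Cut $\la$ into consecutive pieces and choose a type of each piece for a group $\GL(m_r)\times\GL(n_r)$, where $\sum m_r=m$ and $\sum n_r=n$. Concatenating the first components, and likewise the second, gives a type of $\la$. Indeed, the cut defines a parabolic subgroup of $\GL(N)$, which we may choose to meet $G_0$ in a parabolic subgroup with Levi factor $\prod_r\GL(m_r)\times\GL(n_r)$. The invariants of its unipotent radical form the tensor product of the modules of the pieces, and a highest weight vector for this Levi factor in that space is a highest weight vector for $G_0$.

\begin{lem}\label{lem:hook}
Suppose that no type of $\la$ has a cup. If $\ell=\ell(\al)\le\min(n-w,n-1)$ and $\la_{\ell+2}=0$, then $H(\al)\le n-w$. This holds without the assumption $m\le n$.
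\end{lem}

\begin{proof}
Otherwise $x=n-w+1-\ell$ satisfies $1\le x\le\al_1-1$. Remove a box from each of the last $x$ columns of $\al$, leaving a partition $\hat\al$ with $\ell$ parts. By Pieri's rule $((x),\hat\al)$ is a type of $(\al,0)$ for $\GL(1)\times\GL(\ell)$. Concatenation gives a type of $\la$ with $\mu=(x,\ldots)$ and $\nu=(\hat\al,0,\ldots)$, all further entries being non-positive. For this type $n-\ell\in\sA\setminus\sB$ and $n-\ell-1\in\sB\setminus\sA$, a contradiction.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that no type has a cup. Then $t^\la_\xi=c^\la_\xi$ for all $\xi$, so Theorem \ref{thm:branching}(iv) gives
\begin{equation}\label{eq:overlap}
|\sA\cap\sB|\ge\min(m,w)\qquad\text{for every type of }\la.
\end{equation}

\emph{The case $w\ge m$.} By \eqref{eq:overlap}, $\sA\subset\sB$ for every type. Put $r=n-w$, so that $h=\la_{r+m}$. Consider the type with $\mu=(\la_{r+1},\ldots,\la_{r+m})$ and with $\nu$ formed by the other entries of $\la$. The $r$ largest elements of $\sB$ exceed $\max\sA$. So the $i$-th largest element of $\sA$ is at most the $(r+i)$-th largest element of $\sB$. This says $\la_{r+i}\le\la_{r+m+i}$ for $1\le i\le m$. Hence $\la_{r+1}=\cdots=\la_{r+2m}=0$, and Lemma \ref{lem:hook} gives (a). The substitution \eqref{eq:refl} preserves the inclusion $\sA\subset\sB$, replaces $w$ by $N-w\in[m,n]$, and interchanges $\al$ and $\be$. So the lemma also gives (b). Condition (c) is void.

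From now on $w<m$, so that $\la_n=h=0$. The substitution $(m,n,\la,\mu,\nu)\mapsto(n,m,\la^*,\nu^*,\mu^*)$, with $w$ fixed, replaces $(\sA,\sB)$ by $(w-1-\sB,\,w-1-\sA)$. It preserves the existence of a cup and interchanges (a) and (b). Hence Lemma \ref{lem:hook} gives the implication
\begin{equation}\label{eq:ab}
\la_{n+1}=0,\quad\ell(\al)\le n-w,\quad\ell(\be)\le m-w\quad\Longrightarrow\quad\text{(a) and (b)}.
\end{equation}

\emph{The case $w\le0$.} If $\la_1=\la_{n+1}$ or $\la_N=0$, then $\la_{n+1}=0$ and one of $\al,\be$ is empty, so \eqref{eq:ab} finishes the proof. Otherwise $\la_1>\la_{n+1}$ and $\la_N<0$. Cut $\la$ after the $n$-th entry, and use the groups $\GL(1)\times\GL(n-1)$ and $\GL(m-1)\times\GL(1)$. The interlacing rule gives a type with
\[
\mu_1=\min(\la_1,1-w),\qquad\nu_n=\max(\la_N,\la_{n+1}+w-1),
\]
in which $\nu_j\ge0$ for $j<n$ and $\mu_i\le\la_{n+1}$ for $i>1$. Put $a=\max\sA=\min(\la_1+w-1,0)$ and $b=\min\sB=\nu_n$. The other elements of $\sB$ exceed $a$, and the other elements of $\sA$ are smaller than $b$. As there is no cup, $a\le b$. Under our assumptions this forces $\la_1+w-1\le\la_N$, that is, $w\le1-\al_1-\be_1$. This gives (c). It also gives (a) and (b), since $\ell(\al)\le n$ and $\ell(\be)\le m$.

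\emph{The case $0<w<m$.} For the type $\mu=(\la_{n+1},\ldots,\la_N)$, $\nu=(\la_1,\ldots,\la_n)$ we have $\sA\cap\sB\subset[0,\la_{n+1}+w-1]$. By \eqref{eq:overlap}, $\la_{n+1}=0$ and both sets contain $0,\ldots,w-1$. Thus $\la_{n-w+1}=\cdots=\la_{n+w}=0$, and \eqref{eq:ab} gives (a) and (b).

Suppose that (c) fails. Then we can choose $1\le x\le\ell(\al)$ and $1\le y\le\ell(\be)$ with $x+y=w+2$. Note that $x,y\le w+1\le m$. Remove a box from each of the last $x$ rows of $\al$, and call the result $\hat\al$. Treating $\al_1=1$ and $\al_1>1$ separately, we get $\ell(\hat\al)\le n-w-1\le n-y$ from (a). By Pieri's rule $((1^x),\hat\al)$ is a type of $(\al,0,\ldots,0)$ for $\GL(x)\times\GL(n-y)$. Dually, by (b), the remaining piece of $\la$ has a type for $\GL(m-x)\times\GL(y)$ with non-positive first component and second component $(-1,\ldots,-1)$. For the concatenated type $\mu_x=1$ and $\nu_{n-y+1}=-1$, the later entries of $\mu$ are non-positive, and the earlier entries of $\nu$ are non-negative. Hence $y-1\in\sA\setminus\sB$ and $y-2\in\sB\setminus\sA$. So this type has a cup, a contradiction.
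\end{proof}

\end{document}
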